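\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\numberwithin{equation}{section}

\begin{document}
\title{Strange duality on rational surfaces without anticanonical curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
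We show that Le Potier's strange duality fails on every rational surface $X$ with $|-K_X|=\emptyset$. The failure occurs for sheaves with $c_1=0$ and $c_2$ equal to the rank, under any polarization $H$ with $K_X.H<0$. If $-K_X$ is not pseudo-effective, it occurs for very ample curve classes. We determine exactly which determinant line bundles on these moduli spaces have sections, and characterize anticanonical surfaces by the duality map in rank 2. On blow-ups of $\p^2$ we prove a modified duality, with complexes in place of 1-dimensional sheaves, which holds in every rank and for every curve class.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
\subsection{History \& Set-up}\qquad

Strange duality on curves is a theorem of Belkale \cite{Bel} and Marian--Oprea \cite{MO}. Le Potier proposed an analogue on surfaces (see \cite{Da}, \S2 of \cite{GY}, \S3 of \cite{G}), and we consider the following case of it.

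Let $X$ be a smooth complex projective rational surface with canonical class $K$, and let $H$ be a polarization with $K.H<0$. Let $W_r$ be the moduli of semistable sheaves with rank $r$, $c_1=0$ and $c_2=r$ (see \S\ref{nap} for conventions). For a line bundle $L$, let $u_L$ be the class with rank 0, determinant $L$ and Euler characteristic 0. Let $M(L,0)$ be the moduli scheme of semistable sheaves of this class. The locus $\{(E,F)\,|\,H^0(E\otimes F)\neq0\}$ is cut out by a section of a product of determinant line bundles $\lambda_r(L)\boxtimes\Theta^r_L(r)$, which gives a map
\[SD_{r,L}:H^0(W_r,\lambda_r(L))^{\vee}\to H^0(M(L,0),\Theta_L^r(r)).\]
Strange duality asks for this map to be an isomorphism.

Yuan proved that it is one in many cases with $r=2$ or $3$ on $\p^2$ and Hirzebruch surfaces (\cite{Y1}, \cite{Y2}), and later for all $r$ and $L$ on $\p^2$ \cite{Y3}. For other classes see \cite{Da}, \cite{Abe}, \cite{GY} and \cite{BGJ}. The surfaces in these examples carry anticanonical curves, and effectivity of $-K$ is a standing hypothesis in \cite{Y2}. The definition of the map does not need that hypothesis. We prove that the duality does.

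\subsection{Results.}\qquad

\begin{thm}[\S\ref{fail}]\label{main}
Let $X$ be any rational surface with $|-K|=\emptyset$.
\begin{enumerate}
\item There is an effective $L$ such that $SD_{r,L}$ is non-zero and not injective for all $r\gg0$.
\item Let $A$ be ample with $K.A>0$, and let $L=mA$ with $m\gg0$. Then there is $c>0$ such that
\[\dim\ker SD_{r,L}\geq c\,r^{(L+K)^2+1}\quad\text{for all }r\gg0.\]
\end{enumerate}
\end{thm}

A class $A$ as in (2) exists exactly when $-K$ is not pseudo-effective. The component of $M(L,0)$ containing the line bundles on smooth curves then has dimension $L^2+1<(L+K)^2+1$. So the kernel grows faster than the whole space of sections of $\Theta^r_L(r)$ on that component.

\begin{thm}[\S\ref{effsec}]\label{eff}
Let $X$ be any rational surface and $r\geq2$. Then $H^0(W_r,\lambda_r(L))\neq0$ if and only if $L+aK$ is effective for some integer $a\geq0$.

If $X$ is the blow-up of $\p^2$ at any number $k\geq3$ of very general points, these $L$ are exactly the non-negative integral combinations of $-K$ and of $(-1)$-curves.
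\end{thm}

\begin{coro}[\S\ref{effsec}]\label{iff}
Fix $r\geq2$. The following are equivalent.
\begin{enumerate}
\item $-K$ is effective.
\item $SD_{2,L}$ is injective for every $L$.
\item $SD_{r,L}\neq0$ for every $L$ with $H^0(W_r,\lambda_r(L))\neq0$.
\end{enumerate}
\end{coro}

For an iterated blow-up of $\p^2$ we construct in \S\ref{cat} a category $\ma$ of complexes, which is the module category of a finite-dimensional algebra. Let $\bigoplus_rR_r(L)$ be the ring of semi-invariants whose Proj is King's moduli scheme of objects of $\ma$ of class $u_L$.

\begin{thm}[\S\ref{subst}]\label{dual}
Let $X$ be an iterated blow-up of $\p^2$ and $h$ the pull-back of a line. Assume $(K+h).H<0$. Then for all $r\geq1$ and all $L$ the theta pairing gives an isomorphism
\[H^0(W_r,\lambda_r(L))^{\vee}\cong R_r(L).\]
\end{thm}

We do not prove the conjecture on anticanonical surfaces: in that direction we obtain only Corollary \ref{iff}. We make no claim for $c_2>r$ or for polarizations with $K.H\geq0$.

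Our starting point is the section $s_r$ of $\lambda_r(-K)$ in Proposition 3.1 of \cite{Y2}, which is built there from an anticanonical curve. It exists on every rational surface, as the theta function of a complex $Z$ with cohomology sheaves $K$ and $\mo_X$. If $|-K|=\emptyset$, then $Z$ is rigid, and its sums with suitable sheaves are not limits of sheaves in King's moduli scheme. A semi-invariant separating them from all sheaves produces the kernel.

The use of quiver semi-invariants in this problem is due to Yuan \cite{Y3}, building on Dr\'ezet \cite{Dr} and Derksen--Weyman \cite{DW}. Semi-invariants on spaces of presentations, which we use in \S\ref{subst}, were studied for path algebras in \cite{IOTW}.

\subsection{Notations \& Preliminaries.}\label{nap}
\begin{enumerate}
\item Tensor products, duals, pull-backs and push-forwards are derived. The zero divisor counts as effective.

\item Let $\mk_X=\{G\in D^b(X)\,|\,\RG(G)=0\}$, with projection $\pr G=\Cone(\RG(G)\otimes\mo_X\to G)$. The formula $G^\sharp=\pr(G^\vee)$ defines an involution of $\mk_X$, and
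\begin{equation}\label{sharp}
\RG(G^\sharp\otimes G')=\RHom(G,G')\quad\text{for }G,G'\in\mk_X.
\end{equation}
For a point $p$ we have $\mi_p=\pr(\mo_p[-1])=\mi_p^\sharp$.

\item Since $K.H<0$, a semistable sheaf $E$ with invariants $(r,0,r)$ lies in $\mk_X$ and has $\Ext^2(E,E)=0$. So the moduli stack is smooth. We take $W_r$ to be its connected component containing the sheaves $\bigoplus_{i=1}^r\mi_{p_i}$. Non-injectivity on this component implies non-injectivity on the whole stack. By \cite{Wa} the two coincide if $(K+f).H<0$ for the fiber class $f$ of a ruling. Sections on the stack agree with sections on the coarse space whenever $\lambda_r(L)$ descends, for instance for general $H$.

\item Let $G$ have class $u_L$, and suppose $\RG(E\otimes G)$ lies in degrees $0,1$ for all $E\in W_r$. Its determinant is a section $\theta_G$ of $\lambda_r(L)$, defined up to scalars, and $\theta_G=\theta_{\pr G}$.

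\item Let $0\neq t\in H^0(L)$. On the normalization of each component of $\{t=0\}$ choose a line bundle without cohomology. Let $F_t$ be the direct sum of their push-forwards, taken with multiplicities. Then $F_t\in M(L,0)$, and $\theta_{F_t}$ restricts to $t\boxtimes\cdots\boxtimes t$ on the family $\bigoplus\mi_{p_i}$ over $X^r$. Thus $SD_{r,L}\neq0$ for effective $L$. By additivity, $\lambda_r(L)$ restricts to $L^{\boxtimes r}$ for all $L$.

\item Put $Z_X=\pr(K[1])$. It has class $u_{-K}$ and lies in a triangle $K[1]\to Z_X\to\mo_X$. For $G\in\mk_X$ we have
\begin{equation}\label{homZ}
\Ext^i(Z_X,G)=H^{i-1}(G\otimes K^{-1}).
\end{equation}
For $E\in W_r$ we have $\RG(E\otimes Z_X)=\RG(E\otimes K)[1]$ and $H^0(E\otimes K)=0$. Hence $\theta_{Z_X}$ is defined.
\end{enumerate}

\section{A module category on a blow-up of $\p^2$.}\label{cat}
Let $\pi:Y\to\p^2$ be a composition of $k$ blow-ups of points. Let $h$ be the pull-back of a line, $C_1,\dots,C_k$ the irreducible exceptional curves, and $D_1,\dots,D_k$ the total transforms of the exceptional curves. Define objects of $\mk_Y$ by
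\[S_a=K_Y(h)[1],\qquad S_b=\mo_Y(-h),\qquad S_i=\mo_{C_i}(-1)\quad(1\leq i\leq k).\]

If we blow up a point on a smooth rational curve $C$, with exceptional curve $C'$, then the pull-back of $\mo_C(-1)$ is an extension of $\mo_{\widetilde C}(-1)$ by $\mo_{C'}(-1)$. By induction each $\mo_{D_i}(D_i)$, and hence $K_Y/\pi^*K_{\p^2}$, is an iterated extension of the $S_i$. The same holds for any birational morphism of smooth projective surfaces.

\begin{lemma}\label{heart}
The extension closure $\ma$ of the $S_x$, $x\in\{a,b,1,\dots,k\}$, is the heart of a bounded t-structure on $\mk_Y$ with simple objects $S_x$. Moreover:
\begin{enumerate}
\item There are unique $T_x\in\mk_Y$ with $\RHom(T_x,S_y)=\delta_{xy}\bc$. With $T=\bigoplus T_x$, the functor $\Hom(T,-)$ identifies $\ma$ with the finite-dimensional modules over $\Lambda=\operatorname{End}(T)$, and it computes cohomology with respect to $\ma$.
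\item If $G\in\mk_Y$ and $\Ext^j(G,S_x)=0$ for all $x$ and $j\neq0,1$, then $G$ is the cone of a map
\[\textstyle\bigoplus_x T_x\otimes\Ext^1(G,S_x)^\vee\to\bigoplus_x T_x\otimes\Hom(G,S_x)^\vee.\]
\item $T_a=\pi^*\Omega_{\p^2}(1)$ and $T_b=\mo_Y(-h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The category $\mk_Y$ is generated by the exceptional sequence
\[\mo(-2h),\ \mo(-2h+D_k),\ \dots,\ \mo(-2h+D_1),\ \mo(-h).\]
There is no $\Ext^2$ between its members. By Theorem 1.5 of \cite{HP}, $\mk_Y$ therefore has a tilting bundle, and is the derived category of a finite-dimensional algebra of finite global dimension.

By the preceding paragraph the $S_x$ generate $\mk_Y$. Serre duality gives $\RHom(S_i,S_a)=0$, and also $\RHom(S_b,S_a)=\RHom(S_b,S_i)=0$. It follows that there are no negative Ext groups among the $S_x$, and that $\Hom(S_x,S_y)=\delta_{xy}\bc$. So they form a simple-minded collection. The first assertion, (1) and (2) hold for every such collection (\cite{KY}, Theorem 6.1 and \S4). Finally (3) follows from Bott's formula and $\pi_*K_Y=\mo(-3)$, $\pi_*S_i=0$.
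\end{proof}

For $G\in\ma$ write $G_x=\Hom(T_x,G)$. The rank of the complex $G$ is $\dim G_b-\dim G_a$. Since $\Hom(T_b,T_a)\cong\bc^3$, the pair $\overline G=(G_a,G_b)$ is a Kronecker module with three arrows $G_a\to G_b$.

An object of rank 0 is called \emph{stable} if its proper non-zero subobjects have positive rank. The $S_i$ are stable. So is any $G$ such that $\overline G$ is stable and $\Hom(S_i,G)=\Hom(G,S_i)=0$ for all $i$.

Define
\[\Psi_r^N=\Hom(T_b^{r}\oplus T^N,\,T_a^{r}\oplus T^N),\qquad\Psi_r=\Psi_r^0,\]
and put $\delta_\psi(G)=\det\Hom(\psi,G)$ for $G\in\ma$ of rank 0. A point $p\in\p^2$ gives an element $\psi_p\in\Psi_1$ vanishing at $p$. Its cone is $\mi_p$ if $\pi$ is an isomorphism over $p$.

\begin{lemma}\label{objects}
\begin{enumerate}
\item $Z_Y$ is a stable object of $\ma$, and $\delta_\psi(Z_Y)\neq0$ for general $\psi\in\Psi_r$ if $r\geq2$.
\item Let $F$ be a torsion sheaf. Suppose $\RG(F)=0$, or $\RHom(\Cone\psi,\pr F)=0$ for some $\psi\in\Psi_r$ with $r\geq1$. Then $\pr F\in\ma$.
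\item A line bundle $F$ on a smooth irreducible curve $P\subset Y$ with $\RG(F)=0$ is a stable object of $\ma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be $Z_Y$ or $\pr F$. Its cohomology sheaves lie in degrees $-1$ and $0$. The first is torsion-free, and the second is an extension of a trivial bundle by a torsion sheaf. Since $H^0(K_Y+h)=0$, we get $\Ext^{<0}(G,S_x)=0$ for all $x$. Among the groups $\Ext^{<0}(S_x,G)$ only $\Ext^{-1}(S_b,G)=\Hom(T_b,G[-1])$ can be non-zero. So $G\in\ma$ once this group vanishes.

(1) Here the group is $H^0(K_Y+h)=0$. The Kronecker module $\overline{Z}_Y=(H^0(T_a^\vee),H^0(T_b^\vee))$ is the exterior product $\bc^3\otimes\bc^3\to\Lambda^2\bc^3$. A line generates a plane and a plane generates everything, so this module is stable. The triangle defining $Z_Y$ shows that there are no maps between $Z_Y$ and $S_i$. For $\psi=(1,A,B)$, block elimination gives Strassen's formula \cite{St}
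\begin{equation}\label{strassen}
\delta_\psi(Z_Y)=\pm\det(AB-BA),
\end{equation}
which is not identically zero for $r\geq2$.

(2) For $x=a,b$ put
\[N_x=\Hom(T_x,G[-1])=\ker\big(H^0(F)\otimes H^0(T_x^\vee)\to H^0(F\otimes T_x^\vee)\big).\]
If $\RG(F)=0$, then $N_b=0$. In the other case $\psi$ induces an isomorphism $N_a^r\to N_b^r$. Thus $(N_a,N_b)$ is a submodule of $H^0(F)\otimes\overline Z_Y$ with $\dim N_a=\dim N_b$. By (1) it equals $U\otimes\overline Z_Y$ for a subspace $U\subset H^0(F)$. Every section of $\mo(h)$ kills $U$, so $U=0$.

(3) If $P$ is exceptional, then $F$ is some $S_i$. Otherwise $p\mapsto\delta_{\psi_p}(F)$ is a form of degree $P.h$ whose zero set is the irreducible curve $\pi(P)$, which has the same degree. So this form is irreducible, and $\overline F$ is stable. There are no maps between $F$ and $S_i$.
\end{proof}

Each class $u_L$ corresponds to a vector $v(L)\in\mathbb Z^{k+2}$ with $v_a=v_b=L.h$, and all vectors with $v_a=v_b$ arise in this way. Let $\Rep(\Lambda,v)$ be the affine scheme of modules of dimension vector $v=v(L)$; it is empty if some $v_x<0$. Let $R_r(L)$ be its space of semi-invariants of weight $(\det_b/\det_a)^r$. By \cite{Ki}, the points of $\operatorname{Proj}\bigoplus_rR_r(L)$ are the direct sums of stable objects. Their orbits are the closed orbits of the semistable locus.

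We use the following theorem of Schofield--Van den Bergh \cite{SV}; see also \cite{DW}.

($\bigstar$) \emph{For any quiver, the semi-invariants of a given weight are spanned by functions $G\mapsto\det\Hom(\varphi,G)$, where $\varphi$ is a map between finitely generated projective modules over the path algebra.}

By reductivity, $R_r(L)$ is then spanned by the $\delta_\psi$ with $\psi\in\Psi^N_r$, $N\geq0$. A general such $\psi$ is equivalent to $\overline\psi\oplus\mathrm{id}$ with $\overline\psi\in\Psi_r$. Therefore
\begin{equation}\label{span}
R_r(L)\text{ is spanned by the }\delta_\psi,\text{ for }\psi\text{ in any dense open subset of }\Psi_r.
\end{equation}

\section{The failure of strange duality.}\label{fail}
Let $X$ be any rational surface. Choose a birational morphism $\beta:Y\to X$ with $Y$ as in \S\ref{cat}. There is a triangle
\begin{equation}\label{pullZ}
K_Y/\beta^*K\to\beta^*Z_X\to Z_Y.
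\end{equation}
So $\beta^*Z_X\in\ma$ by Lemma \ref{objects}. Its stable factors are $Z_Y$ and sheaves $\mo_C(-1)$ with $C$ exceptional for $\beta$.

For $\psi\in\Psi_r$ put $E_\psi=\beta_*((\Cone\psi)^\sharp)$. By (\ref{sharp}),
\begin{equation}\label{pair}
\RG(E_\psi\otimes G)=\RHom(\Cone\psi,\beta^*\pr G)\quad\text{for }G\in D^b(X).
\end{equation}
Let $\Psi_r^\circ$ be the open set where $E_\psi$ is a semistable sheaf. It contains $\bigoplus\psi_{p_i}$ for general $p_i$, so it is dense and maps to $W_r$.

The determinant line bundle of the family $E_\psi$ is defined on the whole affine space $\Psi_r$. It therefore has a trivialization, unique up to a scalar. This gives functionals $ev_\psi\in H^0(W_r,\lambda_r(L))^\vee$ for $\psi\in\Psi_r^\circ$. If $\theta_G$ is defined and $\beta^*G\in\ma$, then after scaling $\theta_G$ we have
\begin{equation}\label{ev}
ev_\psi(\theta_G)=\delta_\psi(\beta^*G)\quad\text{for all }\psi\in\Psi_r^\circ.
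\end{equation}
In particular $\theta_{Z_X}\neq0$ for $r\geq2$.

Similarly, (\ref{pair}) identifies the determinant line bundle of a family $\mathcal F$ in $M(L,0)$ with the $r$-th power of
\[\det\RHom(T_b,\beta^*\pr\mathcal F)\otimes\det\RHom(T_a,\beta^*\pr\mathcal F)^{-1}.\]
Under this identification the sections $\vartheta_\psi=SD_{r,L}(ev_\psi)$ satisfy $\vartheta_{\psi\oplus\psi'}=\vartheta_\psi\vartheta_{\psi'}$. Also $\vartheta_\psi(F)=\delta_\psi(\beta^*\pr F)$ whenever $\beta^*\pr F\in\ma$.

\begin{prop}\label{key}
Assume $|-K|=\emptyset$. Let $P$ be zero, or very ample with $K.P\geq0$. Let $L=P-jK$ with $j\geq1$. Then $SD_{r,L}$ is not injective for $r\gg0$. If $P\neq0$, there is $c>0$ with $\dim\ker SD_{r,L}\geq c\,r^{P^2+1}$ for $r\gg0$.
\end{prop}
\begin{proof}
\emph{Step 1: a polystable object.} If $P=0$, put $F'=0$. Otherwise let $F'$ be a general line bundle of degree $g-1$ on a general curve of $|P|$, where $g$ is the genus. Then $\RG(F')=0$. Since $F'\otimes K^{-1}$ is general of degree at most $g-1$, also $H^0(F'\otimes K^{-1})=0$.

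Let $z\in\Rep(\Lambda,v(\beta^*L))$ be the direct sum of the stable factors of $\beta^*(Z_X^{\oplus j}\oplus F')$. By (\ref{pullZ}) we have $\beta_*z=Z_X^{\oplus j}\oplus F'$. The exact sequence
\[H^1(\mo_X)\to H^0(Z_X\otimes K^{-1})\to H^0(K^{-1})\]
has both ends zero. So adjunction and (\ref{homZ}) give
\begin{equation}\label{rigid}
\Hom(\beta^*Z_X,z)\neq0,\qquad\Ext^1(\beta^*Z_X,z)=0.
\end{equation}

\emph{Step 2: a separating semi-invariant.} Choose a projective resolution $Q_\bullet$ of $\beta^*Z_X$ in $\ma$. Over the module scheme we get a complex of vector bundles
\[\Hom(Q_0,G)\to\Hom(Q_1,G)\to\Hom(Q_2,G).\]
The groups $\Ext^1$ in $\ma$ and in $\mk_Y$ agree, so this complex is exact in the middle at $z$. Both maps then have constant rank near $z$. By (\ref{rigid}), $\Hom(\beta^*Z_X,G)\neq0$ for all $G$ near $z$.

Thus $z$ lies outside the closed invariant set
\[B=\overline{\{G\,|\,\Hom(\beta^*Z_X,G)=0\}}.\]
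The orbit of $z$ is closed in the semistable locus. Hence for some $n>0$ there is $x\in R_n(\beta^*L)$ with $x|_B=0$ and $x(z)\neq0$.

We extend $\delta$, $ev$ and $\vartheta$ linearly to formal combinations of elements of $\Psi^\circ_r$, and multiply such combinations by direct sum. By (\ref{span}), $x=\delta_\xi$ for some formal combination $\xi$.

\emph{Step 3: $\vartheta_\xi$ vanishes at every closed point $F$ of $M(L,0)$.} This is clear if $\vartheta_\psi(F)=0$ for all $\psi\in\Psi_n^\circ$, so suppose not. Since $F$ is pure, it has a two-term locally free resolution, and $\beta^*F$ is a torsion sheaf. By (\ref{pair}) and Lemma \ref{objects} (2), the object $G=\beta^*\pr F=\pr\beta^*F$ lies in $\ma$. By (\ref{homZ}),
\[\Hom(\beta^*Z_X,G)=H^{-1}(\pr F\otimes K^{-1})\subset H^0(F)\otimes H^0(K^{-1})=0.\]
So $G\in B$, and $\vartheta_\xi(F)=x(G)=0$.

\emph{Step 4: the kernel.} By Step 3, $\vartheta_\xi^e=0$ on the scheme $M(L,0)$ for some $e>0$. Thus $ev_{\xi^e\eta}\in\ker SD_{r,L}$ for every formal combination $\eta$ of degree $r-en$. On the other hand (\ref{ev}) gives
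\[ev_{\xi^e\eta}(\theta_{Z_X}^j\theta_{F'})=x(z)^e\,\delta_\eta(z).\]
By Lemma \ref{objects} this is non-zero for a general $\eta\in\Psi_{r-en}^\circ$, as soon as $r-en\geq2$. This proves the first assertion.

Now let $P\neq0$, keep $x$ fixed, and let $F'$ vary. The points $z$ fill out an irreducible subset of $\operatorname{Proj}\bigoplus R_r(\beta^*L)$ of dimension $\dim|P|+g\geq P^2+1$. Let $\overline R$ be the homogeneous coordinate ring of its closure. It is a domain, it is non-zero in every degree $\geq2$, and $x\neq0$ in it. The last displayed formula maps a subspace of $\ker SD_{r,L}$ onto $x^e\overline R_{r-en}$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (2), apply Proposition \ref{key} with $P=mA+K$ and $j=1$. This also proves (1) when $-K$ is not pseudo-effective.

If $-K$ is pseudo-effective, then some $-jK$ is effective (cf.\ \cite{Sa}). Indeed, let $P_0$ be the nef part of its Zariski decomposition. For sufficiently divisible $j$ we have $h^2(jP_0)=0$ and $\chi(jP_0)=1+\binom{j+1}{2}P_0^2\geq1$. Now apply Proposition \ref{key} with $P=0$.

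In both cases $L$ is effective, so $SD_{r,L}\neq0$ by \S\ref{nap} (5).
\end{proof}

\begin{rem}
The smallest case can be seen directly. Blow up the ten nodes of a rational plane sextic, and let $C\in|-2K|$ be its strict transform. Then $M(-2K,0)$ is the reduced point $\mo_C(-1)$. For $r\geq2$ the sections $\theta_{\mo_C(-1)}$ and $\theta_{Z_X}^2$ are independent, because by (\ref{strassen}) only the second vanishes at a general $\bigoplus\mi_{p_i}$. So here the duality fails for every $r\geq2$ and every polarization.
\end{rem}

\section{Effective determinant line bundles.}\label{effsec}
\begin{proof}[Proof of Theorem \ref{eff}]
If $0\neq t\in H^0(L+aK)$, then $\theta_{Z_X}^a\theta_{F_t}$ is a non-zero section of $\lambda_r(L)$.

For the converse, let $\Sigma\subset W_r$ be the smooth locally closed substack of sheaves $\bigoplus\mi_{p_i}$ with the $p_i$ distinct. Its normal space is $\bigoplus_{i\neq j}\Ext^1(\mi_{p_i},\mi_{p_j})$. Since $\RG(\mi_{p_j})=0$, we have canonical isomorphisms, valid in families,
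\[\Ext^1(\mi_{p_i},\mi_{p_j})\cong\Ext^2(\mo_{p_i},\mi_{p_j})\cong K^{-1}|_{p_i}.\]

A non-zero section $\sigma$ of $\lambda_r(L)$ vanishes to some finite order along $\Sigma$. Pull its leading term back to the complement of the diagonals in $X^r$. We obtain a non-zero section of a direct sum of line bundles
\[(L+a_1K)\boxtimes\cdots\boxtimes(L+a_rK),\qquad a_i\geq0.\]
The diagonals have codimension 2, so this section extends to $X^r$. By the K\"unneth formula some $L+aK$ with $a\geq0$ is effective.

For very general points it remains to write each irreducible curve in terms of $-K$ and $(-1)$-curves. This is the classical Cremona reduction (cf.\ \cite{Ha}). An irreducible curve which is not a $(-1)$-curve meets all $(-1)$-curves non-negatively. Quadratic transformations bring its class to the form $dh-\sum m_iC_i$ with $m_1\geq\dots\geq m_k\geq0$ and $d\geq m_1+m_2+m_3$. Such a class is a non-negative integral combination of
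\[h,\quad h-C_1,\quad2h-C_1-C_2,\quad-K+C_{i+1}+\dots+C_k\ \ (3\leq i\leq k).\]
The first three are sums of $(-1)$-curves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $-K$ is not effective, then $M(-K,0)=\emptyset$ while $\theta_{Z_X}\neq0$. So (2) and (3) both fail.

Now let $D\in|-K|$. Then (3) follows from Theorem \ref{eff} and \S\ref{nap} (5). Every curve $0<D'<D$ has $h^1(\mo_{D'})=h^0(K+D')=0$, so $\mo_D$ is stable. Moreover $\pr\mo_D=Z_X$. To prove (2) it suffices to show that the sections $\theta_{\mo_D}^a\theta_{F_t}$ with $t\in H^0(L+aK)$ span $H^0(W_2,\lambda_2(L))$.

For $r=2$ there are two normal coordinates $\epsilon_{12},\epsilon_{21}$ along $\Sigma$. They have opposite weights under $\Aut(\mi_{p_1}\oplus\mi_{p_2})$. So every leading term is a multiple of some $(\epsilon_{12}\epsilon_{21})^a$. By (\ref{strassen}), $a=1$ for $\theta_{\mo_D}$.

Let $\sigma$ have order $2a$. Its leading term is that of $\theta_{\mo_D}^a$ times an element of $S^2H^0(L+aK)$. This space is spanned by the squares $t\boxtimes t$. Subtracting a combination of the sections $\theta_{\mo_D}^a\theta_{F_t}$ therefore increases $a$. The process stops because $L+aK$ is not effective for $a\gg0$.
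\end{proof}

\section{A modified duality on blow-ups of $\p^2$.}\label{subst}
In this section $X=Y$ and $(K+h).H<0$. For $\psi\in\Psi_r^N$ put $E_\psi=(\Cone\psi)^\sharp$. Let $\Psi^{N,\circ}_r$ be the open set where this is a semistable sheaf. It is invariant under the connected group
\[\Gamma=\Aut(T_b^r\oplus T^N)\times\Aut(T_a^r\oplus T^N).\]
For $G$ of dimension vector $v$, the function $\psi\mapsto\delta_\psi(G)$ is a $\Gamma$-semi-invariant. We call its character the \emph{weight} $v$, and extend this notation additively.

\begin{lemma}\label{pres}
For $N\gg0$ every semistable sheaf with invariants $(r,0,r)$ is some $E_\psi$. For every $N$, the complement of $\Psi_r^{N,\circ}$ has codimension at least 2.
\end{lemma}
\begin{proof}
Let $E$ be such a sheaf. By semistability and $(K+h).H<0$, both $E(-h)$ and $E(K+h)$ have only $H^1$, of dimension $r$. Also $\RG(E\otimes S_i)$ lies in degrees $0,1$ and has Euler characteristic 0. By (\ref{sharp}) and Lemma \ref{heart} (2), $E^\sharp$ is the cone of some $\psi\in\Psi_r^N$ once $N\geq h^0(E\otimes S_i)$ for all $i$. These numbers are bounded.

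The maps $\psi$ equivalent to some $\overline\psi\oplus\mathrm{id}$ are those of maximal rank modulo the radical of $\Lambda$. The only divisors outside this open set are $\{\delta_\psi(S_i)=0\}$. Each of them meets $\Psi_r^{N,\circ}$, at a presentation of $\mi_q\oplus\mi_{p_2}\oplus\dots\oplus\mi_{p_r}$ with $q\in C_i$ general.

Any other invariant prime divisor restricts on $\Psi_r$ to the zero set of a non-constant semi-invariant. Its value at $\bigoplus\psi_{p_i}$ is a form of positive degree in each $p_i\in\p^2$. This form vanishes at some tuple of points over which $\pi$ is an isomorphism. So this divisor also meets $\Psi_r^{N,\circ}$.
\end{proof}

The proof shows that $\theta_G$ is defined for every $G\in\ma$ of rank 0. By the lemma, each $\sigma\in H^0(W_r,\lambda_r(L))$ gives polynomials $f_\sigma(\psi)=ev_\psi(\sigma)$ on all the spaces $\Psi_r^N$. We normalize the trivializations so that $f_\sigma(\psi\oplus\mathrm{id})=f_\sigma(\psi)$.

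\begin{lemma}\label{semi}
For $N\gg0$, the map $\sigma\mapsto f_\sigma$ is an isomorphism from $H^0(W_r,\lambda_r(L))$ onto the space of $\Gamma$-semi-invariants of weight $v(L)$.
\end{lemma}
\begin{proof}
Write $L=dh+\sum e_iC_i$, and let $l$ be a general line. Then $\sigma/(\theta_{\mo_l(-1)}^d\prod\theta_{S_i}^{e_i})$ is a rational function on $W_r$. Hence $f_\sigma$ has weight $v(L)$. Injectivity follows from Lemma \ref{pres}.

Conversely let $f\neq0$ have weight $v(L)$. Then $\overline\psi\mapsto f(\overline\psi\oplus\mathrm{id})$ is a semi-invariant of the Kronecker quiver. By Beilinson's theorem, the objects $\Cone(\mo(-2h)^d\to\mo(-h)^d)$ of $\ma$ realize all Kronecker modules of dimension $(d,d)$. So ($\bigstar$) writes this semi-invariant as $\sum c_j\delta_{\overline\psi}(G_j)$, with $G_j$ of that form. Comparing weights gives
\[f(\psi)=\Big(\sum_jc_j\delta_\psi(G_j)\Big)\prod_i\delta_\psi(S_i)^{e_i}.\]
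Thus $f$ is the pull-back of the rational section $(\sum c_j\theta_{G_j})\prod\theta_{S_i}^{e_i}$. This section has no poles, since $W_r$ is smooth and $\Psi_r^{N,\circ}\to W_r$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
We show that $ev_\psi\mapsto\delta_\psi$ defines the isomorphism. Put $v=v(L)$. If some $v_x<0$, both spaces are zero, so assume $v\geq0$.

For $\ell\in R_r(L)^\vee$, the function $\psi\mapsto\ell(\delta_\psi)$ is a semi-invariant of weight $v$. By (\ref{span}) and Lemma \ref{semi} this defines an injection $R_r(L)^\vee\to H^0(W_r,\lambda_r(L))$. We must show that every $f=f_\sigma$ arises in this way.

Choose a basis of $\Lambda$ consisting of the idempotents $\mathrm{id}_{T_x}$ and of radical maps $T_x\to T_y$. Let $Q$ be the quiver with one arrow for each of the latter. Then $\Lambda=\bc Q/I$, and $\Rep(\Lambda,v)$ is a closed subscheme of $\Rep(Q,v)$. Expanding $\psi=\sum\psi_\alpha\alpha$ in the basis extends $\delta_\psi$ to $\Rep(Q,v)$.

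The space $\Psi_r^N$ is a representation space of a bipartite quiver, with one arrow for each basis element $\alpha$. Applying ($\bigstar$) to this quiver gives
\[f(\psi)=\sum_jc_j\det\Big(\sum_\alpha\psi_\alpha\otimes m_{j,\alpha}\Big)\]
for some matrices $m_{j,\alpha}$ whose sizes are prescribed by $v$. By density we may take the matrices attached to the idempotents to be invertible, and then normalize them to be identities. Now each $m_j$ is a point of $\Rep(Q,v)$. Hence every linear relation among the functions $\delta_\psi$ on $\Rep(Q,v)$ also holds among the numbers $f(\psi)$. As $N$ is arbitrary, we get a linear form $\ell$ on the span of all the $\delta_\psi$, with $\ell(\delta_\psi)=f(\psi)$.

Let $\varphi$ be a matrix of the same shape as $\psi$, with entries in $\bc Q$. By adding identity blocks and performing elementary row and column operations, we can arrange that only paths of length at most 1 occur. These steps change neither $\delta_\varphi$ nor $f(\varphi\bmod I)$. By ($\bigstar$), $\ell$ is therefore defined on all semi-invariants of weight $(\det_b/\det_a)^r$ on $\Rep(Q,v)$, and
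\[\ell(\delta_\varphi)=f(\varphi\bmod I).\]
In particular $\ell$ kills $\frac{d}{dt}\big|_{t=0}\delta_{\varphi+t\varphi'}$ whenever $\varphi'$ has entries in $I$.

These derivatives span the part of that weight in the ideal of $\Rep(\Lambda,v)$. Indeed, by reductivity each element of this part is a sum of functions obtained as follows: add an arrow to $Q$, take a semi-invariant linear in the new arrow, and substitute a relation for that arrow. Applying ($\bigstar$) to the enlarged quiver expresses such a function through the derivatives above. So $\ell$ descends to $R_r(L)$, as required.
\end{proof}

\begin{rem}
In the setting of this section, Theorem \ref{eff} describes the entire effective cone of $W_r$. Indeed, the preimage in $\Psi_r^{N,\circ}$ of a prime divisor of $W_r$ is the zero set of a semi-invariant. Its character is trivial on the stabilizer of a general $\overline\psi\oplus\mathrm{id}$, so its weight is $v(L)$ for some $L$. By Lemma \ref{semi}, a multiple of the divisor is cut out by a section of $\lambda_r(L)$.
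\end{rem}

\end{document}
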